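\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tp}{\odot}
\newcommand{\val}{\operatorname{val}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\MPG}{\textup{\textsc{MPG}}}
\newcommand{\MAP}{\textup{\textsc{MAP}}}
\newcommand{\tropsolv}{\textup{\textsc{TropSolv}}}
\newcommand{\tropimpl}{\textup{\textsc{TropImpl}}}
\newcommand{\tropequiv}{\textup{\textsc{TropEquiv}}}
\newcommand{\tropdim}{\textup{\textsc{TropDim}}}

\title{Tropical linear systems and mean payoff games:\\ a short proof of equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

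\begin{document}

\maketitle

\begin{abstract}
In the tropical semiring, on $\Z$ or $\Z\cup\{\infty\}$, one adds by taking the
minimum and multiplies by taking the ordinary sum. A vector solves a tropical
linear system when every row attains its minimum at least twice. Grigoriev and
Podolskii proved that deciding whether such a vector exists is polynomial time
equivalent to mean payoff games, over both domains.

We give a short proof of this theorem, whose only outside ingredient is the
positional determinacy of the games. A game is translated directly into an
integer matrix of the form
$\left(\begin{smallmatrix}B&B^+\\B^+&B\end{smallmatrix}\right)$.
The symmetry of this matrix replaces the gadgets of the original reduction.
We also give short proofs of the companion results: equivalence of two systems
has the same complexity as solvability, the dimension problem is $\NP$-complete,
and both statements hold for min-plus equations and inequalities as well.
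\end{abstract}

\section{Introduction}
\label{sec.intro}

The \emph{tropical}, or \emph{min-plus}, operations are
\[
x\oplus y=\min\{x,y\},\qquad x\tp y=x+y.
\]
We use them on $\Z$ and on $\Z_\infty=\Z\cup\{\infty\}$.
An $m\times n$ matrix $A$ over one of these domains defines the
\emph{tropical linear system} $A\tp x$, whose rows are
\begin{equation}\label{eq.tropical}
\min_{1\le j\le n}\{a_{ij}+x_j\},\qquad 1\le i\le m.
\end{equation}
A \emph{solution} is a vector $x\ne(\infty,\dots,\infty)$ at which each of these
minima is attained in two or more columns. The solutions form a
\emph{tropical linear prevariety}~\cite{RGST}. A pair of matrices $A,B$ defines
the \emph{min-plus system of equations} $A\tp x=B\tp x$ and the
\emph{min-plus system of inequalities} $A\tp x\le B\tp x$; see~\cite{Butkovic}.
For these too the vector of infinities does not count as a solution.

The link between such systems and mean payoff games was first found on the
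min-plus side. Bezem, Nieuwenhuis and Rodr\'iguez-Carbonell~\cite{BNR} showed
that solving min-plus equations is equivalent to the games, using work of
M\"ohring, Skutella and Stork~\cite{MSS}. Akian, Gaubert and Guterman~\cite{AGG}
proved this for inequalities, and also reduced tropical systems to the games.
Pseudopolynomial algorithms for tropical systems appear in~\cite{AGG,Grigoriev}.
Much faster algorithms for the games have been announced in recent
preprints~\cite{OpenAI,Explicit}; we make no use of them.

The reduction from the games to tropical systems is due to Grigoriev and
Podolskii~\cite{GP}. It completes their main theorem: solvability of tropical
linear systems, over $\Z$ and over $\Z_\infty$, is polynomial time equivalent to
mean payoff games. Their proof starts from the equivalence between the games and
the max-atom problem~\cite{MSS} and from a bound on the solutions of that
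problem~\cite{BNR}. It then takes two copies of every variable and forces the
copies to be equal. A row with finite coefficients involves all the variables, so
this needs a gadget, with a linear number of rows, that keeps the minimum away
from unwanted columns. The gadget is applied once for each variable and once for
each inequality. A later paper of the same authors~\cite[Section~5]{GPnull} has a
shorter translation from min-plus to tropical systems, in which the copies are
tied by the polynomials $x_i\oplus x_i'$. As rows of a matrix these have infinite
entries, so that translation does not by itself give the theorem over $\Z$.

The purpose of this paper is a simpler proof of the whole theorem
(Corollary~\ref{cor.main}). The new observation is that \emph{the two copies need
not be equal}. If each row is accompanied by its mirror image, in which the
copies are exchanged, then the coordinatewise minimum of the copies satisfies
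the desired inequality (Lemma~\ref{lemma.mirror}). Thus one inequality costs
exactly two rows, and neither a gadget nor a row with infinite entries is needed.
We apply this to the game itself, without passing through the max-atom problem.
A single shortest path lemma, proved below, serves both directions of the
equivalence and both domains.

We also reprove the other complexity results of~\cite{GP}. Testing equivalence
or implication of systems is equivalent to mean payoff games
(Corollary~\ref{cor.equiv}). For implication we get many-one reductions,
where~\cite{GP} gives Turing reductions. The dimension problem is $\NP$-complete
(Theorem~\ref{thm.dim}). Here we keep the matrix of~\cite{GP}, but we bound the
dimension by looking at the smallest coordinates of a solution, which makes
their theory of block triangular forms unnecessary for this result.

Several of our tools are borrowed. Doubling the variables, and raising one
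coefficient by $1$ to break a tie, come from~\cite{GP}. The description of
winning positions by potentials (Lemma~\ref{lemma.potential}) is classical;
see~\cite{GKK,BCDGR,AGG}. Filling in missing coefficients with a large constant,
and adding heavy edges that lead back to the initial vertex, are familiar
devices; compare~\cite{BNR,CHKN}. That implication of min-plus inequalities
reduces to the games was first shown in~\cite{AGK}.

Section~\ref{sec.prelim} collects definitions and elementary facts.
Section~\ref{sec.solvability} proves the main theorem and its corollaries.
Section~\ref{sec.dimension} deals with the dimension.

\section{Preliminaries}
\label{sec.prelim}

We write $[n]=\{1,\dots,n\}$, and $e_k$ for the $k$-th unit vector.
The symbol $\le_m$ stands for polynomial time many-one reducibility.
Two problems are \emph{equivalent} if each is $\le_m$-reducible to the other.

\subsection{Mean payoff games}

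A game is played on a directed bipartite graph $G$ with vertex set
$[n]=V_1\sqcup V_2$, edge set $E$ and weights $w\colon E\to\Z$. Every vertex has
an outgoing edge. A token starts at a given vertex $v\in V_1$. It is moved along
the edges forever, by the first player from $V_1$ and by the second player from
$V_2$. The payoff is the lower limit of the average weight of the first $t$
moves. A strategy is \emph{positional} if it fixes one outgoing edge at each
vertex of the player.

\begin{theorem}[Ehrenfeucht and Mycielski~\cite{EM}]\label{thm.EM}
There are a number $\val(v)$ and positional strategies $\sigma,\tau$ of the first
and the second player with the following property. In every play consistent
with $\sigma$ the lower limit of the average weight is at least $\val(v)$, and
in every play consistent with $\tau$ the upper limit is at most $\val(v)$.
\end{theorem}

When both strategies are positional, the play closes a cycle within $n$ moves and
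then repeats it forever. So $\val(v)$ is a fraction with denominator at most $n$.
Replacing $w$ by $nw-1$ therefore turns the question ``$\val(v)>0$?'', which is
the one used in~\cite{GP}, into ``$\val(v)\ge0$?''. Replacing $w$ by $nw+1$ does
the opposite. We let $\MPG$ be the problem of deciding whether $\val(v)\ge0$.
It is equivalent to its complement: to negate the value, exchange the players,
negate the weights, and add a new initial vertex with one edge to $v$.

\subsection{Tropical and min-plus linear systems}

We assume that systems have at least two variables. The problems of~\cite{GP},
for integer matrices, are the following.
\begin{itemize}
\item $\tropsolv$: does a given tropical system have a solution?
\item $\tropequiv$: do two given tropical systems have the same solutions?
\item $\tropimpl$: does every solution of a given system satisfy a given row?
\item $\tropdim$: is the dimension of the prevariety at least a given number?
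\end{itemize}
The subscript $\infty$ marks the versions over $\Z_\infty$. All four questions
make sense for min-plus systems too. The dimension is defined precisely in
Section~\ref{sec.dimension}.

\begin{lemma}\label{lemma.cap}
Let the entries of $A$ be integers from an interval of length $M$, and let
$x\in\Z_\infty^n$ have finite smallest coordinate $\mu$. Lowering all coordinates
greater than $\mu+M+1$ to $\mu+M+1$ changes neither the
minima~\eqref{eq.tropical} nor the columns that attain them.
\end{lemma}

\begin{proof}
Both before and after the change, the term of an affected column exceeds, in
every row, the term of a column $j$ with $x_j=\mu$.
\end{proof}

Hence, for tropical or min-plus systems with finite coefficients, solvability,
equivalence and implication have the same answers over $\Z$ as over $\Z_\infty$.
For these problems it is enough to prove hardness over $\Z$ and upper bounds over
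$\Z_\infty$.

\subsection{Atoms}
\label{subsec.atoms}

An \emph{atom} is an inequality
\begin{equation}\label{eq.atom}
x_k\ \ge\ \min_{j\in J}\{c_j+x_j\}
\end{equation}
with integers $c_j$, where $\min\emptyset=\infty$. Every system that we consider
is a system of atoms. Indeed, a tropical row $b$ attains its minimum twice if and
only if no column is the only minimizer, that is, if and only if
\begin{equation}\label{eq.marked}
b_k+x_k\ \ge\ \min_{j\ne k}\{b_j+x_j\}
\end{equation}
for all $k$. A min-plus inequality $a\tp x\le b\tp x$ says that
$b_k+x_k\ge\min_j\{a_j+x_j\}$ for all $k$, and an equation is two inequalities.
These conditions are void when $b_k=\infty$. Otherwise they become atoms when we
subtract $b_k$ and drop the terms with infinite coefficients.

Note also that raising $b_k$ increases $b\tp x$ exactly
when~\eqref{eq.marked} fails. So~\eqref{eq.marked} is the same as either of
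\begin{equation}\label{eq.minplus}
(b+e_k)\tp x=b\tp x,\qquad\qquad (b+e_k)\tp x\le b\tp x.
\end{equation}
Thus a tropical system can be rewritten as a min-plus system of either kind, with
the same solutions and without introducing infinite coefficients.
All these translations are valid for real $x$ as well.

\section{Tropical solvability has the complexity of mean payoff games}
\label{sec.solvability}

We begin by describing a game with atoms. Let $W\ge1$ be an integer bound on the
absolute values of the weights, and put $K=nW$. The system $S_G$ has one variable
for each vertex and consists of the atoms
\begin{align*}
x_u&\ \ge\ \min_{u'\colon(u,u')\in E}\{x_{u'}-w(u,u')\}&&\text{for }u\in V_1,\\
x_u&\ \ge\ x_{u'}-w(u,u')&&\text{for }u\in V_2\text{ and }(u,u')\in E.
\end{align*}

\begin{lemma}\label{lemma.potential}
\leavevmode
\begin{enumerate}
\item[(a)] If $\val(v)\ge0$, then $S_G$ has a solution over $\Z_\infty$ with
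$x_v=0$ and with all finite coordinates in $[-K,K]$.
\item[(b)] Suppose that $x\in\Z_\infty^n$ has $x_v$ finite and satisfies each
atom of $S_G$ whose left side is less than $x_v+K$. Then $\val(v)\ge0$.
\end{enumerate}
In particular, $\val(v)\ge0$ if and only if $S_G$ has a solution with $x_v$ finite.
\end{lemma}

\begin{proof}
Call an edge $(u,u')$ \emph{good} if $x_{u'}\le x_u+w(u,u')$. The atoms at $u$
say that some edge leaving $u$ is good if $u\in V_1$, and that all of them are
good if $u\in V_2$.

(a) Delete the edges leaving $V_1$ that $\sigma$ does not use. No negative cycle
is now reachable from $v$, since the second player could go round it forever.
Let $x_u$ be the least weight of a path from $v$ to $u$, or $\infty$ if there is
no path. Then $x_v=0$ and every remaining edge is good. A finite $x_u$ is the
weight of a simple path, so $|x_u|\le K$.

(b) Let the first player fix an edge at each vertex of $V_1$, a good one
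whenever possible, and let the second player use $\tau$. Along a good edge $x$
grows by at most $W$. By induction, after $t<n$ moves the token is at a vertex
$u$ with $x_u\le x_v+tW<x_v+K$, and so the next move is good as well.
Hence the cycle that the play repeats consists of good edges, and $x$ is finite
on it. Summing along the cycle shows that its weight is nonnegative.
As the second player used $\tau$, we get $\val(v)\ge0$.
\end{proof}

This gives the easier direction of the equivalence, first proved in~\cite{AGG}.

\begin{lemma}\label{lemma.togame}
Deciding whether a system of atoms has a solution over $\Z_\infty$ in which a
given variable $x_0$ is finite reduces to $\MPG$. Consequently
$\tropsolv_\infty\le_m\MPG$.
\end{lemma}

\begin{proof}
Add the atom $x_k\ge x_k$ for every variable, and replace each atom
$x_k\ge\infty$ by $x_k\ge x_k+1$. The solutions do not change.
Let $V_2$ be the set of variables and $V_1$ the set of atoms. For each atom
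$\alpha$ of the form~\eqref{eq.atom} draw an edge $k\to\alpha$ of weight $0$, and
edges $\alpha\to j$ of weight $-c_j$ for $j\in J$. Every vertex now has an
outgoing edge. The system $S_G$ reads
\[
x_k\ \ge\ x_\alpha\ \ge\ \min_{j\in J}\{c_j+x_j\}\qquad\text{for all }\alpha,
\]
so eliminating the variables $x_\alpha$ returns the given system.
Take for $v$ the atom $x_0\ge x_0$. Then $S_G$ forces $x_v=x_0$, and
Lemma~\ref{lemma.potential} proves the first claim.
For the second, write the tropical system as atoms, and add a new variable $x_0$
with the atom $x_0\ge\min_j x_j$.
\end{proof}

For the other direction we must express a single inequality~\eqref{eq.marked} by
tropical rows. The next lemma is the key step.

\begin{lemma}\label{lemma.mirror}
Let $b\in\Z^n$, $k\in[n]$ and $b^+=b+e_k$. Consider the two tropical rows
\[
(b,\ b^+)\qquad\text{and}\qquad(b^+,\ b)
\]
in the $2n$ variables $(x,y)$, over $\Z_\infty$.
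\begin{enumerate}
\item[(a)] If $z$ satisfies~\eqref{eq.marked}, then $(z,z)$ satisfies both rows.
\item[(b)] If $(x,y)$ satisfies both rows, then the coordinatewise minimum
$z=\min\{x,y\}$ satisfies~\eqref{eq.marked}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The minimum of $b_j+z_j$ is attained at some $j\ne k$. Each of the two rows
attains its minimum in both copies of this column $j$.

(b) Suppose that $b_k+z_k<b_j+z_j$ for all $j\ne k$; in particular, $z_k$ is
finite. By symmetry we may assume that $z_k=x_k$. In the row $(b,b^+)$ the term
$b_k+x_k$ is then smaller than $b_k+1+y_k$, and smaller than $b_j+x_j$ and
$b_j+y_j$ for all $j\ne k$. So this row attains its minimum only once, a
contradiction.
\end{proof}

\begin{theorem}\label{thm.hard}
$\MPG\le_m\tropsolv$.
\end{theorem}

\begin{proof}
Given a game, take the atoms of $S_G$ together with the atoms
\begin{equation}\label{eq.reset}
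x_u\ge x_v-K\qquad\text{for }u\ne v.
\end{equation}
Each of them has the form~\eqref{eq.atom} with $k\notin J$. \emph{Pad} it by
adding to the minimum the terms $2K+x_j$ for all $j\notin J\cup\{k\}$. The padded
atom is an inequality~\eqref{eq.marked} with $b\in\Z^n$ and $b_k=0$.
Collect the vectors $b$ as the rows of a matrix $B$, and the corresponding
vectors $b+e_k$ as the rows of $B^+$. The reduction outputs
\[
A=\begin{pmatrix}B&B^+\\B^+&B\end{pmatrix}.
\]
This matrix has $2n$ columns, at most $2(|E|+n)$ rows, and integer entries in
$[-K,2K]$.

Suppose that $\val(v)\ge0$. The vector $x$ of Lemma~\ref{lemma.potential}(a)
satisfies $S_G$ and~\eqref{eq.reset}, and padding only weakens an atom.
By Lemma~\ref{lemma.mirror}(a), $(x,x)$ solves $A$ over $\Z_\infty$.
By Lemma~\ref{lemma.cap}, $A$ is solvable over $\Z$.

Conversely, suppose that $A$ is solvable over $\Z$. By
Lemma~\ref{lemma.mirror}(b), some $z\in\Z^n$ satisfies all padded atoms. Add a
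constant to $z$ so that its smallest coordinate is $0$. All padding terms are now
at least $2K$, so every atom whose left side is less than $2K$ holds without its
padding. Choose $u$ with $z_u=0$. Either $u=v$, or~\eqref{eq.reset} holds for
$u$; in both cases $z_v\le K$. Thus $z_v+K\le2K$, and
Lemma~\ref{lemma.potential}(b) gives $\val(v)\ge0$.
\end{proof}

Theorem~\ref{thm.hard} and Lemmas~\ref{lemma.cap} and~\ref{lemma.togame} give the
cycle of reductions
\[
\MPG\ \le_m\ \tropsolv\ \le_m\ \tropsolv_\infty\ \le_m\ \MPG,
\]
which is the main theorem of~\cite{GP}.

\begin{corollary}\label{cor.main}
The problems $\tropsolv$, $\tropsolv_\infty$ and $\MPG$ are equivalent.
\end{corollary}

The same is true of solvability of min-plus equations or inequalities over
either domain. Hardness follows by~\eqref{eq.minplus}, and the proof of
Lemma~\ref{lemma.togame} applies unchanged.

\begin{remark}
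The max-atom problem $\MAP$ asks for an integer solution of inequalities
$\max\{x,y\}+c\ge z$. Negating the variables turns them into atoms. A new variable
$x_0$, with the atoms $x_0\ge x_k$ for all $k$, can be finite exactly when all
other variables are finite. So Lemma~\ref{lemma.togame} and
Theorem~\ref{thm.hard} also recover the reduction $\MAP\le_m\tropsolv$
of~\cite{GP}.
\end{remark}

We turn to the comparison of two systems.

\begin{corollary}\label{cor.equiv}
The problems $\tropequiv$, $\tropimpl$, $\tropequiv_\infty$ and
$\tropimpl_\infty$ are equivalent to $\MPG$. So are their analogs for min-plus
equations and for min-plus inequalities.
\end{corollary}

\begin{proof}
Since $\MPG$ is equivalent to its complement, we may work with the negated
problems. Let $P$ and $Q$ be systems over $\Z_\infty$, written as atoms. A vector
violates an atom~\eqref{eq.atom} of $Q$ if and only if $x_k$ is finite and
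\[
x_j\ge x_k+1-c_j\qquad\text{for all }j\in J.
\]
These conditions are again atoms. For each atom of $Q$, adjoin them to a separate
copy of $P$, and mark the variable $x_k$ of that copy. Add one more atom, saying
that a new variable $x_0$ is at least the minimum of the marked variables.
Any copy can be satisfied by setting all its variables to $\infty$. Hence the
combined system has a solution with $x_0$ finite if and only if $P$ does not
imply $Q$. To test equivalence, include also the copies obtained by exchanging
$P$ and $Q$. In both cases Lemma~\ref{lemma.togame} gives a reduction to $\MPG$.

For hardness, let $A$ be an integer matrix with entries in an interval of length
$M$, and put $l=(-M-2,0,\dots,0)$. If $A$ is solvable, then by
Lemma~\ref{lemma.cap} it has a solution whose coordinates differ by at most
$M+1$. At this solution the row $l$ attains its minimum in the first column only.
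Therefore $A$ is unsolvable if and only if $A$ implies $l$, that is, if and only
if $A$ and $A\cup\{l\}$ have the same solutions. Now apply
Theorem~\ref{thm.hard}. In the min-plus cases rewrite $A$
by~\eqref{eq.minplus}, and replace $l$ by the single
constraint~\eqref{eq.minplus} with $b=l$ and $k=1$.
\end{proof}

The vector of Lemma~\ref{lemma.potential}(a) is a certificate of polynomial size
for $\MPG$. So all the problems of this section lie in $\NP\cap\coNP$.

\begin{remark}
The results carry over to $\Q$ and $\Q\cup\{\infty\}$. After clearing
denominators, all atoms have integer coefficients, and rounding the coordinates
up preserves such atoms. It also preserves the violation of an
atom~\eqref{eq.atom}, if the vector is first shifted so that $x_k=0$.
Hence rational and integer vectors give the same answers.
\end{remark}

\section{The dimension problem is $\NP$-complete}
\label{sec.dimension}

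Dimension refers to real solutions. For a nonempty $F\subseteq[n]$, consider the
solutions in $(\R\cup\{\infty\})^n$ whose finite coordinates are exactly those in
$F$. They form a finite union of polyhedra in $\R^F$. The \emph{dimension} of the
system is the largest dimension of such a polyhedron. Here $F=[n]$ for systems
over $\Z$, and $F$ is arbitrary for systems over $\Z_\infty$. The projective
dimension is smaller by one, which does not affect the complexity.

\begin{lemma}\label{lemma.np}
The dimension problem is in $\NP$ for tropical systems and for both kinds of
min-plus systems, over $\Z$ and over $\Z_\infty$.
\end{lemma}

\begin{proof}
Write the system as atoms. Guess $F$ and, for each atom~\eqref{eq.atom} with
$k\in F$, an index $j\in J\cap F$. The inequalities $x_k\ge c_j+x_j$ define a
polyhedron of solutions in $\R^F$, and every solution arises from some guess.
The dimension of a polyhedron given by rational inequalities is computable in
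polynomial time by linear programming~\cite{Schrijver}.
\end{proof}

For hardness we use the vertex cover problem~\cite{GJ}: given a graph $H$ and a
number $k$, decide whether $\operatorname{vc}(H)\le k$. Here
$\operatorname{vc}(H)$ is the least size of a set of vertices that meets every
edge. Adding a vertex adjacent to all others raises $\operatorname{vc}(H)$ by
exactly one. So the problem remains $\NP$-complete for connected graphs with at
least two vertices.

\begin{theorem}\label{thm.dim}
The problems $\tropdim$ and $\tropdim_\infty$ are $\NP$-complete. So are their
analogs for min-plus equations and for min-plus inequalities.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma.np} and~\eqref{eq.minplus}, only the hardness of the tropical
problems needs proof. Let $H$ be a connected graph on $[n]$, $n\ge2$, and let
$c=\operatorname{vc}(H)\le n-1$. Following~\cite{GP}, take the matrix with columns
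$0,1,\dots,n$ and with one row for each edge $\{i,j\}$. This row has $0$ in the
columns $0,i,j$ and $1$ elsewhere. We show that the dimension is $n+1-c$ over
both domains, which proves the theorem.

Let $C$ be a vertex cover of size $c$. Every real vector with $x_i=x_0$ for
$i\in C$ and $x_i\ge x_0$ for the other $i$ is a solution. These vectors form a
polyhedron of dimension $n+1-c$.

Conversely, let $x$ be any solution, possibly with infinite coordinates, and let
$T$ be the set of positions of its smallest coordinate. If $T$ meets the triple
$\{0,i,j\}$ of an edge, then the row of that edge attains its minimum exactly on
$T\cap\{0,i,j\}$. So $T$ contains at least two elements of the triple.
If $0\in T$, it follows that $T\setminus\{0\}$ is a vertex cover.
If $0\notin T$, then $T$ contains the neighbors of each of its vertices, and
$T=[n]$ by connectivity. In both cases $|T|\ge c+1$.
Thus every solution has $c+1$ equal finite coordinates. For each $F$, the
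solutions therefore lie in finitely many linear subspaces of $\R^F$ of dimension
$|F|-c\le n+1-c$.
\end{proof}

\end{document}
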